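# Subvarieties tangent to a vector field with one zero: Chern classes and a sharp Lefschetz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrell and Kaveh characterized the Borel-stable subvarieties $Y$ of a regular variety $X$ for which $H^*(X)\to H^*(Y)$ is onto. We remove the torus from their theorem: $Y$ need only be tangent to a vector field with one zero, and the vector bundles involved need only carry a lift of that field. We also give a criterion for surjectivity in terms of a single stalk. We deduce that restriction is automatically onto in degrees $\le 2k+3$ when $Y$ is seminormal and pre-$k$-Du Bois. This bound is sharp for every $k\ge0$.

## 1. Introduction

Varieties are complex and reduced, but may be reducible. Cohomology has complex coefficients. Let $B=U\rtimes T$ be the upper triangular subgroup of $SL_2$, with $U=\mathbb G_a$. A smooth projective $B$-variety $X$ is *$B$-regular* if $U$ has exactly one fixed point. A closed subvariety $i:Y\hookrightarrow X$ is *principal* if $i^*:H^*(X)\to H^*(Y)$ is onto.

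### Known results

Carrell and Lieberman [CL1, CL2] considered a vector field on a projective manifold $X$ with finite nonempty zero scheme $Z$. They showed that $\mathbb C[Z]$ has a filtration with associated graded ring $H^*(X)$. Singular invariant subvarieties were studied by Akyildiz, Carrell and Lieberman [ACL]. For $B$-regular $X$, Akyildiz and Carrell [AC] used $T$ to split the filtration. Brion and Carrell [BC] described the equivariant cohomology of $X$ and of its $B$-stable principal subvarieties.

The main theorem of Carrell and Kaveh [CK] is the following.

> A $B$-stable subvariety $Y$ of a $B$-regular variety is principal if and only if $H^*(Y)$ is generated by Chern classes of $B$-equivariant vector bundles.

They also show that a $B$-stable $Y$ is principal if it is smooth, or if it is normal and its cohomology is generated by Chern classes of line bundles.

Hausel and Rychlewicz [HR] extended [BC] to regular actions of principally paired groups $G$. The strongest extension of [CK] that I know is due to Rychlewicz [Ry]. In that setting, for every $G$-stable $Y$, he identifies the subalgebra of $H_G^*(Y)$ generated by Chern classes of $G$-equivariant bundles with the coordinate ring of a reduced zero scheme.

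The results of [BC, CK, HR, Ry] on subvarieties all require $Y$ to be stable under $T$ as well as $U$. To prove with them that a singular $Y$ is principal, one must already know generators of $H^*(Y)$.

### New results

**Setting.** $X$ is a connected smooth projective variety, and $\xi$ is a vector field on $X$ with exactly one zero $o$. The subvariety $i:Y\hookrightarrow X$ is closed, nonempty and *invariant*, meaning that $\xi$ preserves its ideal sheaf.

Such a field generates an action of $U$ (Lemma 1). No torus action is assumed. Even for $B$-regular $X$, this allows many more subvarieties: invariant curves cover $X$, whereas only finitely many curves are $B$-stable.

A morphism $f:(Y,\xi)\to(M,\zeta)$ of varieties with vector fields is *compatible* if $\xi(f^*g)=f^*(\zeta g)$ for all local functions $g$. A *lift* of $\xi$ to a vector bundle $E$ on $Y$ is a $\mathbb C$-linear sheaf map $\nabla:E\to E$ with $\nabla(gs)=\xi(g)s+g\nabla s$. It need not integrate to an algebraic group action.

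Let $\mathrm{Ch}_U(Y)\subset \mathrm{Ch}_\xi(Y)\subset H^*(Y)$ be the subalgebras generated by Chern classes of $U$-equivariant bundles and of bundles admitting a lift, respectively.

**Theorem A.**

1. If $f:Y\to M$ is a compatible morphism to any smooth projective variety with a vector field, then $f^*H^*(M)\subset i^*H^*(X)$.
2. $\mathrm{Ch}_\xi(Y)\subset i^*H^*(X)$.
3. Suppose $H^*(X)$ is spanned by algebraic cycles, as it is for every $B$-regular $X$. Then
$$\mathrm{Ch}_U(Y)=\mathrm{Ch}_\xi(Y)=i^*H^*(X).$$
In particular, $Y$ is then principal if and only if $H^*(Y)$ is generated by Chern classes of bundles to which $\xi$ lifts.

I do not know whether the hypothesis on $X$ in (3) is automatic. It is used nowhere else.

The next theorem needs no information about $H^*(Y)$ or about bundles on $Y$. Let $\underline\Omega^p_Y$ be the $p$-th Du Bois complex. Following [SVV], $Y$ is *pre-$k$-Du Bois at $o$* if $\mathcal H^j(\underline\Omega_Y^p)_o=0$ for all $j>0$ and $0\le p\le k$.

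**Theorem B.**

1. $H^1(Y)=0$.
2. If $Y$ is seminormal and pre-$k$-Du Bois at $o$, with $k\ge0$, then $H^n(X)\to H^n(Y)$ is onto for all $n\le 2k+3$.
3. If $X$ is $B$-regular and $Y$ is $B$-stable and seminormal at $o$, then $H^2(X)\to H^2(Y)$ is onto.

Quotient and toroidal singularities are normal and pre-$k$-Du Bois for all $k$ ([DB, §5], [GNPP, V.4]). Hence **every invariant subvariety with at worst a quotient or toroidal singularity at $o$ is principal**. This applies, for example, to all such subvarieties of a flag variety $G/P$ that are stable under one regular unipotent element. The case $k=0$ shows that an invariant $Y$ with Du Bois singularities has $b_2(Y)\le b_2(X)$ and $b_3(Y)=0$.

Both theorems come from a local formula for the whole cohomology of $Y$. For any variety $W$, put
$$\mathsf H^{p,q}(W)=\mathrm{Gr}_F^pH^{p+q}(W),$$
where $F$ is the Hodge filtration. In §4 we define a complex $L$. It is the stalk at $o$ of the Koszul complex of $\xi$, formed with Du Bois complexes in place of differential forms. There is a natural map $c:\mathcal O_{Y,o}\to H^0(L)$.

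**Theorem C.** For every $n\in\mathbb Z$,
$$\bigoplus_{q-p=n}\mathsf H^{p,q}(Y)\cong H^n(L).$$
The subvariety $Y$ is principal if and only if $c$ is onto and $H^n(L)=0$ for all $n>0$. Moreover, $H^*(X)\cong\mathbb C[Z]$ as algebras, where $Z$ is the zero scheme of $\xi$.

The last assertion is the isomorphism of [AC], without the torus.

**Theorem D.** The three degree bounds in Theorem B are sharp, already for $B$-stable subvarieties of $B$-regular varieties. In particular, for every $k\ge0$ there is a normal pre-$k$-Du Bois example, with one singular point, for which restriction is not onto in degree $2k+4$. For $k=0$ it is a threefold whose cohomology is generated by Chern classes of $T$-equivariant algebraic vector bundles.

So the lift of $\xi$ in Theorem A can be neither omitted nor replaced by $T$-equivariance, even for normal $Y$.

The main new step is Proposition 3. Although no torus need act on $Y$, one acts on $\mathbb G_m\times Y$ and rescales the field $t\xi$. We apply the weight argument of Akyildiz and Carrell to logarithmic forms on a compactification of this product, and then restrict to $t=1$.

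## 2. Preliminaries

Sheaves are analytic unless stated otherwise. We use GAGA freely.

### Koszul complexes

For a variety $W$ with a vector field $\xi$, let $K_W$ be the complex with $\Omega^p_W=\bigwedge^p\Omega_W^1$ in degree $-p$ and differential the contraction $\iota_\xi$. Let $G_pK_W$ be the subcomplex of forms of degree at most $p$. This filtration gives a spectral sequence
$$E_1^{-p,q}=H^q(W,\Omega_W^p)\ \Longrightarrow\ \mathbb H^{q-p}(W,K_W), \tag{1}$$
which is functorial for compatible morphisms.

Write $G_p\mathbb H^n$ for the image of $\mathbb H^n(W,G_pK_W)$. If (1) degenerates at $E_1$, there is a surjective *symbol* map $G_p\mathbb H^{q-p}\to H^q(W,\Omega_W^p)$ with kernel $G_{p-1}\mathbb H^{q-p}$. We use the following theorem of [CL1].

**(CL)** If $W$ is connected, smooth and projective and $\xi$ has a zero, then (1) degenerates at $E_1$, and $\xi$ lifts to every line bundle.

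**Lemma 1.** In our setting there is an embedding $X\subset\mathbb P(V)$ such that $\xi$ is induced by a nilpotent $N\in\mathrm{End}(V)$.

*Proof.* Lift $\xi$ to a very ample line bundle. In the resulting nondegenerate embedding, $\xi$ is induced by some $a\in \mathrm{End}(V)$. Let $N$ be its nilpotent part. The Zariski closure of $\exp(\mathbb Ca)$ is $S\times\exp(\mathbb CN)$ with $S$ a torus, and it preserves $X$.

Suppose a one-parameter subgroup of $S$ has two distinct weights on $V$. Taking limits of a general point shows that $X$ meets the projectivizations of its highest and lowest weight spaces. By Borel's fixed point theorem, each of these two disjoint intersections contains a zero of $\xi$. This is impossible, so $S$ consists of scalars. ∎

Thus $U$ acts by $\exp(uN)$, and invariant subvarieties are the same as $U$-stable ones. By Borel's theorem, every irreducible component of an invariant subvariety contains $o$. In particular, $Y$ is connected.

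### Hodge theory

We use the following standard results.

**(H1)** [De, §§8.1–8.2] Let $\overline W_\bullet$ be a smooth projective simplicial variety. Let $D_\bullet$ be a normal crossing divisor whose complement is a proper hypercover of $W$. Then the logarithmic Hodge spectral sequence degenerates at $E_1$, and functorially
$$H^q(\overline W_\bullet,\Omega^p(\log D_\bullet))=\mathsf H^{p,q}(W).$$
If $W$ is projective, then $H^n(W)$ has weights at most $n$.

**(H2)** [DB] If $\varepsilon:Y_\bullet\to Y$ is a proper hypercover by smooth varieties, then $R\varepsilon_*\Omega^p_{Y_\bullet}=\underline\Omega_Y^p$. These complexes are functorial in $Y$, have bounded coherent cohomology in nonnegative degrees, and vanish for $p>\dim Y$. Also $R\varepsilon_*(\Omega^\bullet_{Y_\bullet},d)\simeq\mathbb C_Y$.

**(H3)** [Sa, §5] The sheaf $\mathcal H^0(\underline\Omega_Y^0)$ is the structure sheaf of the seminormalization of $Y$.

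**Lemma 2.** Let $Y$ be projective.

1. In $H^n(Y)$ we have $F^a\cap\overline{F^b}=0$ whenever $a+b>n$.
2. Suppose $\mathsf H^{p,n-p}(Y)=0$ for all $p<n/2$. If $n$ is odd, then $H^n(Y)=0$. If $n=2p$, then $F^p=H^n(Y)$ and $F^{p+1}=0$, so $H^n(Y)=\mathsf H^{p,p}(Y)$.

*Proof.* A nonzero element of $F^a\cap\overline{F^b}$ has nonzero image in some weight-graded piece, of weight $w\le n$. In a pure Hodge structure of weight $w<a+b$, this intersection is zero. This proves (1).

In (2), we have $H^n(Y)=F^{\lceil n/2\rceil}=\overline{F^{\lceil n/2\rceil}}$. Now apply (1). ∎

The Koszul construction also applies to simplicial varieties with compatible vector fields. It applies to logarithmic forms when the field is tangent to the boundary. In the simplicial case, we compute derived sections and direct images of each $G_pK$ by Godement resolutions, and take the union over $p$. In our applications this union stabilizes up to quasi-isomorphism, by (H1) and (H2). In particular, (1) converges.

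## 3. Splitting the filtration without a torus

This section makes no assumption on the zeros of the vector field.

**Proposition 3.** Let $U$ act on $\mathbb P(V)$ by $\exp(uN)$, with $N$ nilpotent. Let $Y\subset X\subset\mathbb P(V)$ be closed $U$-stable subvarieties, with $X$ smooth and connected. There is a $U$-equivariant hypercover $\varepsilon:Y_\bullet\to Y$ by smooth projective varieties such that (1) degenerates at $E_1$ for $X$ and for $Y_\bullet$. Moreover, there are isomorphisms
$$\sigma_X:\bigoplus_{q-p=n}\mathsf H^{p,q}(X)\to\mathbb H^n(X,K),\qquad
\sigma_Y:\bigoplus_{q-p=n}\mathsf H^{p,q}(Y)\to\mathbb H^n(Y_\bullet,K)$$
with the following properties.

- (a) For $\alpha\in\mathsf H^{p,q}$, the class $\sigma(\alpha)$ lies in $G_p$ and has symbol $\alpha$.
- (b) $\varepsilon^*i^*\sigma_X=\sigma_Y i^*$.
- (c) $\sigma_X$ is multiplicative.

*Proof.* **Step 1: an auxiliary action.** Let $s\in\mathbb G_m$ and $u\in U$ act on $\mathbb G_m\times X$ by
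$$s(t,x)=(st,x),\qquad u(t,x)=(t,\exp(tuN)x).$$
This is an action of the connected group $A=U\rtimes\mathbb G_m$, in which conjugation by $s$ sends $u$ to $u/s$. It preserves $\mathbb G_m\times Y$.

By the Jordan normal form, there is a cocharacter $\lambda$ of $GL(V)$ with $\lambda(s)N\lambda(s)^{-1}=s^{-1}N$. Let $A$ act on $\mathbb P^1\times\mathbb P(V)$ by
$$s(t,y)=(st,\lambda(s)y),\qquad u(t,y)=(t,\exp(uN)y).$$
Then $(t,x)\mapsto(t,\lambda(t)x)$ is an equivariant embedding of $\mathbb G_m\times X$.

Apply functorial, hence equivariant, log resolution [Ko, Chapter 3] to the closure of its image. We obtain a smooth projective $A$-variety $\mathcal X$ containing $\mathbb G_m\times X$ as the complement of a simple normal crossing divisor $D$. Let $\mathcal Y$ be the closure of $\mathbb G_m\times Y$ in $\mathcal X$.

**Step 2: hypercovers.** We perform Deligne's inductive construction [De, §6.2] equivariantly over $\mathcal Y$. At each stage, the next term of the coskeleton is a projective $A$-scheme. Take the reduced closure of its part over $\mathbb G_m\times Y$. Its irreducible components are $A$-stable because $A$ is connected. Take equivariant log resolutions of these components and their boundaries, and adjoin the degenerate simplices.

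The result is a smooth projective simplicial $A$-variety $\mathcal Y_\bullet\to\mathcal Y$. The reduced preimage $D_\bullet$ of $D$ is a normal crossing divisor, and its complement is a proper hypercover of $\mathbb G_m\times Y$.

This complement maps $\mathbb G_m$-equivariantly to $\mathbb G_m$. It is therefore $\mathbb G_m\times Y_\bullet$, where $Y_\bullet$ is the fibre over $1$. Thus $Y_\bullet$ is smooth and projective. By base change, it is a $U$-equivariant hypercover of $Y$ with its original action. Let $r:Y_\bullet\to\mathcal Y_\bullet$ be the inclusion.

**Step 3: weights.** Let $\eta$ be the vector field of $U$ on $\mathcal Y_\bullet$. It is tangent to $D_\bullet$, so we have the filtered complex
$$K^{\log}=(\Omega^{-\bullet}(\log D_\bullet),\iota_\eta).$$
By (H1), its spectral sequence has $E_1^{-p,q}=\mathsf H^{p,q}(\mathbb G_m\times Y)$.

Let $\tau$ be the automorphism given by $2\in\mathbb G_m$. The group law gives $\tau^*\iota_\eta=2\iota_\eta\tau^*$. Hence the operator $\Phi$, defined as $2^p\tau^*$ on $p$-forms, commutes with $\iota_\eta$ and acts on the spectral sequence.

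On $\mathbb G_m\times Y$, the map $\tau$ is homotopic to the identity. So $\Phi$ acts on $E_1^{-p,q}$ as the scalar $2^p$. Every differential changes $p$ and commutes with $\Phi$, so every differential vanishes.

The graded pieces of $\mathbb H^n(\mathcal Y_\bullet,K^{\log})$ thus carry the distinct scalars $2^p$. Consequently, each $\gamma\in\mathsf H^{p,q}(\mathbb G_m\times Y)$ is the symbol of a unique
$$\widetilde\gamma\in G_p\mathbb H^{q-p}(\mathcal Y_\bullet,K^{\log})\quad\text{with}\quad\Phi\widetilde\gamma=2^p\widetilde\gamma .$$

**Step 4: restriction to $t=1$.** The compatible morphism $r$ induces a map of spectral sequences. On $E_1$ it is the restriction $\mathsf H^{p,q}(\mathbb G_m\times Y)\to\mathsf H^{p,q}(Y)$. This has the right inverse $\mathrm{pr}_Y^*$, so it is onto. Since the source degenerates, so does the target. Define
$$\sigma_Y(\alpha)=r^*\,\widetilde{\mathrm{pr}_Y^*\alpha}.$$
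Property (a) holds by construction, and it implies that $\sigma_Y$ is bijective.

Define $\sigma_X$ in the same way, using $(\mathcal X,D)$. Pullback along $\mathcal Y_\bullet\to\mathcal X$ preserves the filtrations and commutes with $\Phi$. It therefore commutes with $\gamma\mapsto\widetilde\gamma$, which gives (b).

Finally, $K^{\log}$ on $\mathcal X$ is a filtered differential graded algebra, and $\Phi$ is multiplicative. Uniqueness gives $\widetilde{\gamma\gamma'}=\widetilde\gamma\,\widetilde{\gamma'}$, which proves (c). ∎

## 4. Proof of Theorem C

Return to the setting of §1, and fix the hypercover of Proposition 3. Put
$$L=(R\varepsilon_*K_{Y_\bullet})_o,\qquad L_p=(R\varepsilon_*G_pK_{Y_\bullet})_o .$$
Then $L_{-1}=0$, and by (H2)
$$L_p/L_{p-1}\simeq(\underline\Omega_Y^p)_o[p]. \tag{2}$$
Pullback of functions defines $c:\mathcal O_{Y,o}\to H^0(L_0)\to H^0(L)$.

Near any point other than $o$ there is a function $g$ with $\xi(g)$ invertible. The form $\theta=dg/\xi(g)$ satisfies $\iota_\xi\theta=1$, so
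$$\iota_\xi(\theta\wedge\omega)+\theta\wedge\iota_\xi\omega=\omega .$$
The same identity holds for $\varepsilon^*\theta$ on $Y_\bullet$, compatibly with all simplicial maps. Hence $K_X$, $K_Y$ and $R\varepsilon_*K_{Y_\bullet}$ are acyclic away from $o$. Their hypercohomology is therefore the cohomology of their stalks at $o$. In particular,
$$\mathbb H^n(Y_\bullet,K)=H^n(L). \tag{3}$$
Together with $\sigma_Y$, this proves the first assertion of Theorem C.

The complex $K_Y$ lives in degrees $\le0$. So we also obtain
$$\mathbb H^n(Y,K_Y)=0\ \ (n>0),\qquad \mathcal O_{Y,o}\twoheadrightarrow\mathbb H^0(Y,K_Y). \tag{4}$$

Since $X$ is smooth and the zero is isolated, $K_X$ resolves $\mathcal O_Z$. Thus $\mathsf H^{p,q}(X)=0$ for $p\ne q$, and $\sigma_X$ is an algebra isomorphism $H^*(X)\to\mathbb C[Z]$.

Both $\mathbb H^0(X,K_X)$ and $\mathcal O_{Y,o}$ are quotients of $\mathcal O_{X,o}$, so they have the same image in $H^0(L)$. Proposition 3(b) now gives the key identity
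$$\operatorname{im}c=\sigma_Y\Big(\bigoplus_p i^*\mathsf H^{p,p}(X)\Big). \tag{5}$$

Suppose $Y$ is principal. By strictness of morphisms of mixed Hodge structures, $i^*$ is onto on every $\mathsf H^{p,q}$. So $c$ is onto and $H^n(L)=0$ for $n\neq0$.

Conversely, suppose $H^n(L)=0$ for $n>0$. Then $\mathsf H^{p,q}(Y)=0$ for $q>p$, and Lemma 2 gives $H^*(Y)=\bigoplus_p\mathsf H^{p,p}(Y)$. If $c$ is also onto, then (5) shows that $Y$ is principal. ∎

*Remark.* The first assertion of Theorem C used only that $U$ has one fixed point on $Y$. Taking $X=\mathbb P(V)$ in Proposition 3, it holds for every projective variety with a linear $U$-action having one fixed point.

## 5. Proof of Theorem A

**(1)** Since $Y$ is connected, we may assume $M$ is connected. Its vector field vanishes at $f(o)$, so (CL) applies to $M$. The space $i^*H^*(X)$ is stable under complex conjugation. It therefore suffices to treat a class $\alpha\in H^*(M)$ of Hodge type $(p,q)$ with $q\ge p$.

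Choose $a\in G_p\mathbb H^{q-p}(M,K_M)$ with symbol $\alpha$. Let $b$ be its image under
$$\mathbb H^{q-p}(M,K_M)\to\mathbb H^{q-p}(Y,K_Y)\to\mathbb H^{q-p}(Y_\bullet,K).$$
Then $b\in G_p$, and its symbol is the class of $f^*\alpha$ in $\mathsf H^{p,q}(Y)$.

If $q>p$, then $b=0$ by (4). Hence $f^*\alpha\in F^{p+1}\cap\overline{F^q}$, which is zero by Lemma 2.

If $q=p$, then $b\in\operatorname{im}c$ by (4). By (5),
$$b=\sum_j\sigma_Y(i^*\beta_j)$$
for classes $\beta_j$ of type $(j,j)$ on $X$. Since $b\in G_p$, Proposition 3(a) shows that the terms with $j>p$ vanish and that the symbol of $b$ is the class of $i^*\beta_p$.

Therefore $f^*\alpha-i^*\beta_p\in F^{p+1}$. Both classes are pullbacks of $(p,p)$-classes, so their difference also lies in $\overline{F^p}$. Lemma 2 gives $f^*\alpha=i^*\beta_p$.

**(2)** Let $E$ admit a lift. So does $\mathcal O_Y(1)$. For large $m$, the bundle $E'=E(m)$ is therefore globally generated and has a lift $\nabla$. Let $\delta$ be the endomorphism of $W=H^0(Y,E')$ induced by $\nabla$. Let $f:Y\to M$ be the classifying map to the Grassmannian of quotients of $W$ of rank $\rho=\operatorname{rk}E$.

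The endomorphism $\delta$ induces a vector field $\zeta$ on $M$, together with a lift to the universal quotient bundle that acts by $\delta$ on sections coming from $W$. We check that $f$ is compatible.

Choose a basis $(s_j)$ of $W$. On the chart of $M$ where $s_1,\dots,s_\rho$ frame the quotient, the coordinates are defined by $s_j=\sum_{l\le \rho}z_{jl}s_l$. Applying the lift gives
$$\sum_l\zeta(z_{jl})s_l=\delta s_j-\sum_lz_{jl}\,\delta s_l .$$
Applying $\nabla$ to the pulled-back relation on $Y$ gives the same equation with $\xi(f^*z_{jl})$ in place of $\zeta(z_{jl})$. Hence $\xi(f^*z_{jl})=f^*\zeta(z_{jl})$, as required.

By (1), the Chern classes of $E'$ lie in the algebra $i^*H^*(X)$. So does $c_1(\mathcal O_Y(1))$. Hence so do the Chern classes of $E$.

**(3)** If a connected solvable linear group acts on a variety, its Chow groups are generated by stable subvarieties [FMSS, Theorem 1]. So $H^*(X)$ is spanned by the classes of irreducible $U$-stable subvarieties $W$.

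Every $U$-equivariant coherent sheaf $\mathcal F$ on $X$ is an equivariant quotient of $H^0(\mathcal F(m))\otimes\mathcal O(-m)$ for large $m$. Since $X$ is smooth, $\mathcal O_W$ therefore has a finite resolution by $U$-equivariant vector bundles. If $W$ has codimension $d$, then $[W]=\mathrm{ch}_d(\mathcal O_W)$. Restricting to $Y$ gives $i^*H^*(X)\subset\mathrm{Ch}_U(Y)$, and (2) gives the equalities.

A $B$-regular variety has finitely many $T$-fixed points [CK, §2]. Its Białynicki-Birula cells then show that its cohomology is spanned by algebraic cycles. ∎

When $X$ is $B$-regular and $Y$ is $B$-stable, the proof of (3) also works with $B$ in place of $U$. This recovers the theorem of Carrell and Kaveh.

## 6. Proof of Theorem B

The following lemma is a variant of a standard surjectivity argument for Du Bois complexes; compare [SVV, §2].

**Lemma 4.** Suppose $Y$ is pre-$(p-1)$-Du Bois at $o$, which is no condition if $p=0$. For $q\ge1$, the map
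$$\mathsf H^{p,q}(Y)=\mathbb H^q(Y,\underline\Omega^p_Y)\to\mathcal H^q(\underline\Omega_Y^p)_o$$
is zero.

*Proof.* Put $\mathcal F^p=R\varepsilon_*(\Omega^{\ge p}_{Y_\bullet},d)$ and $n=p+q$. By Hodge degeneration, $\mathbb H^n(Y,\mathcal F^p)\to\mathsf H^{p,q}(Y)$ is onto. So it suffices to show that $\mathcal H^n(\mathcal F^p)_o=0$. Consider the exact sequence
$$\mathcal H^{n-1}(\mathcal F^0/\mathcal F^p)_o\to\mathcal H^n(\mathcal F^p)_o\to\mathcal H^n(\mathcal F^0)_o .$$
The last term vanishes because $\mathcal F^0\simeq\mathbb C_Y$ and $n\ge1$.

The complex $\mathcal F^0/\mathcal F^p$ has graded pieces $\underline\Omega^j_Y[-j]$ for $0\le j<p$. By hypothesis, its stalk has cohomology only in degrees $\le p-1$. Since $n-1\ge p$, the first term vanishes too. ∎

We will use the following observation, identifying the two sides of (3).

**(∗)** If $\alpha\in\mathsf H^{p,q}(Y)$ has zero germ in $\mathcal H^q(\underline\Omega^p_Y)_o$, then $\sigma_Y(\alpha)$ lies in the image of $H^{q-p}(L_{p-1})$.

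Indeed, $\sigma_Y(\alpha)$ comes from a class in $\mathbb H^{q-p}(Y_\bullet,G_pK)$ that maps to $\alpha$. By (2), the germ of this class in $H^{q-p}(L_p)$ maps to zero in $H^{q-p}(L_p/L_{p-1})$. The long exact sequence gives (∗).

**Proof of (1).** Take $p=0$ in Lemma 4 and (∗). Since $L_{-1}=0$, we get
$$\mathsf H^{0,q}(Y)=0\quad\text{for all }q\ge1. \tag{6}$$
Lemma 2 gives $H^1(Y)=0$.

**Proof of (2).** For $0\le p\le k$, the complex $L_p/L_{p-1}$ has cohomology only in degree $-p$. By seminormality and (H3), $H^0(L_0)=\mathcal O_{Y,o}$. Hence
$$H^n(L_k)=0\ \ (n>0),\qquad\mathcal O_{Y,o}\twoheadrightarrow H^0(L_k). \tag{7}$$

Let $\alpha\in\mathsf H^{p,q}(Y)$ with $p\le k+1$ and $q\ge p$. We claim that $\sigma_Y(\alpha)$ comes from $H^{q-p}(L_k)$. For $p\le k$, this follows from Proposition 3(a). For $p=k+1$, we have $q\ge1$, and it follows from Lemma 4 and (∗).

If $q>p$, then (7) gives $\alpha=0$. If $q=p$, then (7) gives $\sigma_Y(\alpha)\in\operatorname{im}c$, so $\alpha\in i^*\mathsf H^{p,p}(X)$ by (5).

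Now let $n\le2k+3$. Every integer $p\le n/2$ satisfies $p\le k+1$. By Lemma 2, $H^n(Y)=0$ if $n$ is odd. If $n=2p$, then $H^n(Y)=\mathsf H^{p,p}(Y)=i^*H^n(X)$.

**Proof of (3).** By (6) and Lemma 2, $H^2(Y)=\mathsf H^{1,1}(Y)$. Let $\alpha$ be a class in this space. We show that its germ at $o$ vanishes, working in the Zariski topology.

The point $o$ has a $T$-stable affine neighbourhood in $X$ on which $T$ acts linearly, with nonzero weights all of the same sign [CK, §2]. Let $Y_o$ be its intersection with $Y$. After inverting the parameter if necessary, the action extends to a morphism $\mu:\mathbb A^1\times Y_o\to Y_o$ with $\mu_0$ constant.

Using the product of $\mathbb A^1$ with a hypercover of $Y_o$, we find
$$\mathbb H^1(\mathbb A^1\times Y_o,\underline\Omega^1)=\big(\mathbb C[t]\otimes\mathbb H^1(Y_o,\underline\Omega^1)\big)\oplus\big(\mathbb C[t]\,dt\otimes\mathbb H^1(Y_o,\underline\Omega^0)\big).$$
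So $\mu_t^*(\alpha|_{Y_o})$ is a polynomial in $t$. For $t\ne0$ it equals $\alpha|_{Y_o}$, because $T$ acts trivially on $H^*(Y)$. For $t=0$ it vanishes, because $\mu_0$ factors through a point. Hence $\alpha|_{Y_o}=0$.

By (∗), the class $\sigma_Y(\alpha)$ comes from $H^0(L_0)=\mathcal O_{Y,o}$. Now (5) gives $\alpha\in i^*H^2(X)$. ∎

## 7. Proof of Theorem D

We let $B$ act through its quotient, the group of affine maps $u\mapsto su+b$.

### Sharpness of Theorem B(2)

Put $m=k+2$. Let $V$ have basis $e_0,\dots,e_{2m}$, set $e_{-1}=0$, and define
$$Ne_j=e_{j-1},\qquad\lambda(s)e_j=s^{m-j}e_j,\qquad\langle e_j,e_l\rangle=(-1)^j\delta_{j+l,2m}.$$
The form is symmetric and nondegenerate. It is preserved by $\exp(uN)$ and $\lambda(s)$, and $\lambda(s)N\lambda(s)^{-1}=sN$.

Thus $B$ acts on the quadric $Q=\{\langle a,a\rangle=0\}\subset\mathbb P(V)$, which has dimension $2m-1$. The product $X=Q\times\mathbb P^1$ is $B$-regular, with $o=([e_0],\infty)$.

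Put $w(u)=\exp(uN)e_m$. Since $\lambda(s)w(u)=w(su)$, the map $u\mapsto[w(u)]$ is $B$-equivariant. It extends over $\infty$: with $z=1/u$,
$$m!\,z^mw(1/z)=e_0+v(z),\qquad v(z)=\sum_{j=1}^m\frac{m!}{(m-j)!}z^je_j .$$
Let $Y\subset X$ be the $B$-stable divisor $\langle a,w(u)\rangle=0$.

**The singularity.** Near $[e_0]$, points of $Q$ have the form
$$a=e_0+a'-\tfrac12\langle a',a'\rangle e_{2m},\qquad a'\in\mathrm{span}(e_1,\dots,e_{2m-1}).$$
The equation of $Y$ becomes $\langle a',a'\rangle=2\langle a',v(z)\rangle$. With $y=a'-v(z)$, this reads
$$\langle y,y\rangle=(-1)^m(m!)^2z^{2m}.$$
So $Y$ has at $o$ the isolated singularity $y_1^2+\dots+y_{2m-1}^2+z^{2m}=0$. Every component of the singular locus contains $o$, so there are no other singular points. As $\dim Y\ge3$, the hypersurface $Y$ is normal. It is connected, hence irreducible.

The minimal exponent of a weighted homogeneous isolated singularity is the sum of the weights [MOPW, §2]. Here it equals
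$$\frac{2m-1}{2}+\frac1{2m}>m-1=k+1 .$$
By [MOPW, Theorem 1.1], a hypersurface with minimal exponent at least $p+1$ satisfies $\underline\Omega^p_Y\simeq\Omega^p_Y$. Hence $Y$ is pre-$k$-Du Bois.

**The cohomology.** The fibre $C$ of $Y$ over $\infty$ is a projective cone over a smooth quadric of dimension $2m-3$. It is paved by one affine cell in each dimension $0,\dots,2m-2$.

The $U$-action identifies $Y\setminus C$ with $\mathbb A^1\times Q'$, where $Q'=Q\cap\mathbb P(e_m^\perp)$ is a smooth quadric of dimension $2m-2$. This quadric has two cells of dimension $m-1$. So $Y$ has an affine paving with three cells of dimension $m$, and
$$b_{2m}(Y)=3>2=b_{2m}(X).$$
Restriction is therefore not onto in degree $2m=2k+4$.

**Chern classes when $k=0$.** Now $Y$ is a threefold without odd cohomology, and $Q'\cong\mathbb P^1\times\mathbb P^1$. By Theorem B, $H^2(Y)$ is spanned by classes of line bundles from $X$, and these can be $T$-linearized. The group $H^6(Y)$ is spanned by the cube of an ample class. It remains to treat $H^4(Y)$.

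Choose $T$-stable lines $\ell_1,\ell_2$, one from each ruling of the fibre $Q'$ over $u=0$. They lie in the smooth locus of $Y$. So each $\mathcal O_{\ell_j}$ has a finite resolution by $T$-equivariant vector bundles on $Y$. Put $\gamma_j=\mathrm{ch}_2(\mathcal O_{\ell_j})$, the class dual to $\ell_j$.

Let $h$ be the hyperplane class of $Q$, and let $S_j$ be the closure of $\mathbb A^1\times\ell_j$. Then
$$\gamma_j\cdot[C]=0,\qquad\gamma_j\cdot[S_l]=1-\delta_{jl},\qquad h^2\cdot[C]=2 .$$
So $\gamma_1,\gamma_2,h^2$ are independent, and they span the three-dimensional space $H^4(Y)$. Hence $H^*(Y)$ is generated by Chern classes of $T$-equivariant bundles, although $Y$ is not principal.

### Sharpness of Theorem B(1) and B(3)

The union of the $B$-stable line and conic in $\mathbb P^2$ has $b_2=2$. This example, from [CK], shows that surjectivity can fail in degree $2$ without seminormality.

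For degree $3$, let $B$ act diagonally on $X=(\mathbb P^1)^3$, with affine coordinates $u_1,u_2,u_3$. For $a\ne0,1$, let $R_a$ be the closure of
$$(a-1)u_1-au_2+u_3=0 .$$
It is $B$-stable. In the coordinates $z_j=1/u_j$ at $o$, it is the cone over the smooth conic $(a-1)z_2z_3-az_1z_3+z_1z_2=0$. In particular, it is normal at $o$.

The conics for $a=2$ and $a=3$ meet transversally at the three coordinate points and at $[1:1:1]$. So near $o$, the hypersurface $Y=R_2\cup R_3$ has normal crossings outside $o$. It satisfies Serre's condition $S_2$, so it is seminormal at $o$.

Every component of $R_2\cap R_3$ contains $o$. This intersection therefore consists of four curves, and has $b_2=4$. By Theorem B(3), the image of
$$H^2(R_2)\oplus H^2(R_3)\to H^2(R_2\cap R_3)$$
equals the image of $H^2(X)$, which has dimension at most $3$. The Mayer–Vietoris sequence gives $H^3(Y)\ne0$, whereas $H^3(X)=0$. ∎

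*Remark.* "One zero" cannot be weakened to "finitely many zeros" in Theorems A and B. The field $\mathrm{diag}(0,1,2,3)$ on $\mathbb P^3$ has four zeros and is tangent to the smooth quadric $x_0x_3=x_1x_2$. It lifts to all line bundles on this quadric, which has $b_2=2$ and is not principal.
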